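# A short proof of Wang's theorem on image-dependent McKean–Vlasov SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved that an image-dependent SDE with monotone coefficients is well posed, satisfies moment and stability estimates of all orders, and defines a diffusion on Wasserstein space with an explicit generator. We derive the whole theorem from the corresponding facts for ordinary SDEs. For a finitely supported initial measure, the equation is an ordinary monotone SDE whose constants do not depend on the atoms or their masses. The general case follows by continuity. The proof uses no fixed-point argument, no stochastic Fubini theorem and no Itô formula on a space of measures.

## 1. The theorem

Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment, with the Wasserstein distance $\mathbb W_2$. Put $S=\mathbb R^d\times\mathcal P_2$. For $z=(x,\mu)$ and $z'=(y,\nu)$ in $S$, write
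$$|z|^2=|x|^2+\mu(|\cdot|^2),\qquad \rho(z,z')^2=|x-y|^2+\mathbb W_2(\mu,\nu)^2 .$$
Matrices and linear maps carry the Hilbert–Schmidt norm and inner product. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$.

Let $W$ be an $m$-dimensional Brownian motion on a complete filtered probability space $(\Omega,(\mathcal F_t),\mathbb P)$. The coefficients $b(t,z)\in\mathbb R^d$ and $\sigma(t,z)\in\mathbb R^{d\times m}$ may be random.

**Assumption (A).** The coefficients are progressively measurable and continuous in $z$. For a deterministic $K\in L^1_{\rm loc}[0,\infty)$, almost surely for all $t$, $z=(x,\mu)$ and $z'=(y,\nu)$,
$$|b(t,z)|^2+|\sigma(t,z)|^2\le K(t)(1+|z|^2),$$
$$2\langle b(t,z)-b(t,z'),x-y\rangle^+ +|\sigma(t,z)-\sigma(t,z')|^2\le K(t)\rho(z,z')^2 .$$

Given $s\ge0$ and $\mu\in\mathcal P_2$, the image-dependent SDE is
$$X^{x,\mu}_t=x+\int_s^t b(r,X_r^{x,\mu},\Lambda_r^\mu)\,dr+\int_s^t\sigma(r,X_r^{x,\mu},\Lambda_r^\mu)\,dW_r,\qquad \Lambda_t^\mu=\mu\circ(X_t^{\cdot,\mu})^{-1}.\tag{1}$$
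A *solution* is a family of continuous adapted processes $X^{x,\mu}$, $x\in\mathbb R^d$, measurable in $(\omega,x)$, such that $\Lambda^\mu$ is a continuous adapted $\mathcal P_2$-valued process and (1) holds for every $x$. We write $Z_t^{s,z}=(X_t^{x,\mu},\Lambda_t^\mu)$ for $z=(x,\mu)$.

The intrinsic derivative of $g:\mathcal P_2\to\mathbb R$ is defined by
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}g\big(\mu\circ(\mathrm{Id}+\varepsilon\phi)^{-1}\big)=\int\langle Dg(\mu)(y),\phi(y)\rangle\,\mu(dy),\qquad \phi\in L^2(\mu;\mathbb R^d).$$
A *test function* is a continuous $f:S\to\mathbb R$ whose derivatives
$$\nabla f,\quad\nabla^2f,\quad Df(y),\quad D\nabla f(y),\quad\nabla_yDf(y),\quad D^2f(y,y')$$
exist and are bounded and jointly continuous. Here $\nabla=\nabla_x$, the argument $(x,\mu)$ is suppressed, and the row index of each matrix belongs to the derivative taken first. With $b_y=b(t,y,\mu)$ and $\sigma_y=\sigma(t,y,\mu)$, set
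$$\begin{aligned}
\mathcal A_tf&=\int\Big[\langle b_y,Df(y)\rangle+\tfrac12\langle\sigma_y\sigma_y^*,\nabla_yDf(y)\rangle\Big]\mu(dy)+\tfrac12\iint\langle\sigma_y\sigma_{y'}^*,D^2f(y,y')\rangle\,\mu(dy)\mu(dy'),\\
\tilde{\mathcal A}_tf&=\mathcal A_tf+\langle b_x,\nabla f\rangle+\tfrac12\langle\sigma_x\sigma_x^*,\nabla^2f\rangle+\int\langle\sigma_x\sigma_y^*,D\nabla f(y)\rangle\,\mu(dy).
\end{aligned}$$

**Theorem.** *Assume (A). For every $(s,\mu)$, equation (1) has a unique solution, and this solution has a version jointly continuous in $(t,x)$. Moreover:*

**(i)** *For $p\ge1$ and $T>0$ there is a constant $C$, depending only on $p$, $T$ and $\int_0^TK$, such that for all $s\le T$ and $z,z'\in S$,*
$$\mathbb E\sup_{s\le t\le T}|Z_t^{s,z}|^{2p}\le C(1+|z|^{2p}),\qquad \mathbb E\sup_{s\le t\le T}\rho(Z_t^{s,z},Z_t^{s,z'})^{2p}\le C\rho(z,z')^{2p}.\tag{2}$$

**(ii)** *If $b,\sigma$ are deterministic, then $Z$ is a continuous strong Markov process on $S$. For every test function $f$,*
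$$M_t^z=f(Z_t^{s,z})-f(z)-\int_s^t\tilde{\mathcal A}_rf(Z_r^{s,z})\,dr,\qquad t\ge s,$$
*is a martingale.*

**(iii)** *If $b,\sigma$ are deterministic, the same holds for $\Lambda$ on $\mathcal P_2$, with generator $\mathcal A_t$ and test functions that depend only on $\mu$.*

This is the main theorem of Wang [13, Theorem 2.1], on which his Feynman–Kac and ergodicity results are built. He assumes $K\in L^q_{\rm loc}$ for some $q>1$.

We have made explicit two conventions that his proof uses: measurability in $x$ is joint with $\omega$, and functions in $C_b^2(\mathcal P_2)$ are continuous. Also, the last term of $\tilde{\mathcal A}_t$ is printed in [13] with $\sigma_y\sigma_x^*$. We have ordered the factors so that the $x$-derivative is paired with $\sigma_x$, as Itô's formula requires.

### Previous proofs

Wang's is the only proof of the full statement that I know. It has five parts:

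1. two a priori estimates, each proved first for the measure, by integrating Itô's formula in $x$, and then for a single particle;
2. a space-time Kolmogorov estimate, which uses $q>1$;
3. a Picard iteration in the measure on short time intervals, solving an ordinary monotone SDE at each step;
4. restarting from random initial data, to glue these intervals and to obtain the Markov property;
5. an Itô formula on $\mathcal P_2$, derived by Taylor expansion from a chain rule for the Lions derivative.

For Lipschitz coefficients, (1) is Dorogovtsev's earlier *equation with interaction* [4, 5]; see also [8]. Kumar, Neelima, Reisinger and Stockinger [11] prove well-posedness of conditional McKean–Vlasov equations with monotone coefficients by a fixed-point argument. They allow superlinear growth but require an initial moment of order greater than two. The Itô formulas for conditional laws of Carmona–Delarue [1] and Fadle–Talbi–Touzi [7] impose fourth-moment conditions on the diffusion coefficient, which (A) and $\mu\in\mathcal P_2$ do not provide.

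### What is new

The contribution is the proof. For a weighted particle system with one tagged particle, (A) yields the ordinary growth and monotonicity conditions with constant $3K$. An optimal coupling places any two finitely supported initial states in one such system, at exactly their distance $\rho$. Existence, both estimates, the Markov property and the generator then all come from that one ordinary SDE. Parts 1, 3, 4 and 5 above are replaced by this reduction and a passage to the limit. Part 2 needs no estimate in time, so $K\in L^1_{\rm loc}$ suffices.

The individual devices are known. Approximation by finitely many particles goes back to Dobrushin [3] and, with common noise, to Kotelenez [9] and Dorogovtsev [4]. Đorđević and Dorogovtsev [6] use it for Lipschitz backward equations. Restricting test functions to empirical measures is the method of Chassagneux–Crisan–Delarue [2]; see also [1].

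Beyond elementary analysis, we use the finite-dimensional Itô formula, the Burkholder–Davis–Gundy (BDG) inequality, optional sampling and Kolmogorov's continuity criterion. We also use three basic facts about $\mathbb W_2$:

- optimal couplings exist;
- finitely supported measures are dense in $\mathcal P_2$;
- a convergent sequence in $\mathcal P_2$ can be realised by random variables converging almost surely and in $L^2$.

## 2. Two classical facts

Let $H$ be a finite-dimensional Euclidean space. The following facts involve no measure dependence and are standard; compare [10] and [12, Chapter 3]. We need their constants to be independent of $H$, so we prove them in the Appendix.

**Lemma 1.** *Let $dU=\beta\,dt+\gamma\,dW$ be an Itô process in $H$ on $[s,T]$ with*
$$2\langle U_t,\beta_t\rangle^++|\gamma_t|^2\le\ell(t)|U_t|^2+R_t ,$$
*where $\ell\ge0$ is deterministic and integrable and $R\ge0$ is progressively measurable. Then for $p\ge1$,*
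$$\mathbb E\sup_{[s,T]}|U|^{2p}\le C\,\mathbb E\Big(|U_s|^2+\int_s^TR_t\,dt\Big)^p,$$
*where $C$ depends only on $p$ and an upper bound for $\int\ell$.*

**Lemma 2.** *Let $B(t,u)\in H$ and $\Sigma(t,u)\in\mathcal L(\mathbb R^m,H)$ be progressively measurable and continuous in $u\in H$. Suppose that, for a deterministic $L\in L^1_{\rm loc}$,*
$$\begin{aligned}|B(t,u)|^2+|\Sigma(t,u)|^2&\le L(t)(1+|u|^2),\\ 2\langle B(t,u)-B(t,v),u-v\rangle^++|\Sigma(t,u)-\Sigma(t,v)|^2&\le L(t)|u-v|^2.\end{aligned}\tag{3}$$

**(a)** *The equation $dY=B(t,Y)dt+\Sigma(t,Y)dW$, $Y_s=u$, has a unique solution $Y^{s,u}$.*

**(b)** *For $p\ge1$, with $C$ depending only on $p$, $T$ and $\int_0^TL$,*
$$\mathbb E\sup_{[s,T]}|Y^{s,u}|^{2p}\le C(1+|u|^{2p}),\qquad\mathbb E\sup_{[s,T]}|Y^{s,u}-Y^{s,v}|^{2p}\le C|u-v|^{2p}.$$

**(c)** *If $B,\Sigma$ are deterministic, $G$ is bounded and Lipschitz, and $s\le r\le t$, then*
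$$\mathbb E[G(Y_t^{s,u})\mid\mathcal F_r]=\Gamma(Y_r^{s,u}),\qquad\text{where }\Gamma(v)=\mathbb E\,G(Y_t^{r,v}).$$

## 3. Well-posedness and the estimates

Fix $s$. Let $S_0$ be the dense subset of $S$ on which the measure is finitely supported.

### Step 1. The particle system

Take weights $w_1,\dots,w_N>0$ with sum $1$, and put $w_0=1$. Give $H=(\mathbb R^d)^{N+1}$ the Euclidean norm $|u|_H^2=\sum_{i=0}^Nw_i|u_i|^2$, and define
$$\mu_u=\sum_{i=1}^Nw_i\delta_{u_i},\qquad\Pi u=(u_0,\mu_u)\in S_0 .$$
Since $\sum_{i\ge1}w_i\delta_{(u_i,v_i)}$ couples $\mu_u$ and $\mu_v$,
$$|\Pi u|=|u|_H,\qquad\rho(\Pi u,\Pi v)\le|u-v|_H.\tag{4}$$

Consider the SDE in $H$ with coefficients
$$B(t,u)_i=b(t,u_i,\mu_u),\qquad\Sigma(t,u)_i=\sigma(t,u_i,\mu_u),\qquad 0\le i\le N.$$
Apply (A) at $(u_i,\mu_u)$ and $(v_i,\mu_v)$, multiply by $w_i$ and sum over $i$. The weights sum to $2$, so the right-hand sides become
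$$K\big(2+|u|_H^2+2\mu_u(|\cdot|^2)\big)\qquad\text{and}\qquad K\big(|u-v|_H^2+2\mathbb W_2(\mu_u,\mu_v)^2\big).$$
By (4) and subadditivity of the positive part, **(3) holds with $L=3K$, whatever the weights are.** Let $Y^{s,u}$ be the solution given by Lemma 2.

### Step 2. Finitely supported measures

Let $\mu$ have distinct atoms $a_1,\dots,a_N$, and use their masses as weights. Define $X^{x,\mu}$ as coordinate $0$ of $Y=Y^{s,(x,a_1,\dots,a_N)}$.

The other coordinates solve a closed system, which satisfies (3) by the same summation. So they do not depend on $x$, and neither does $\Lambda^\mu:=\mu_Y$. If $x=a_i$, coordinates $0$ and $i$ coincide, by Lemma 1 applied to their difference with $\ell=K$ and $R=0$. Hence $\Lambda^\mu=\mu\circ(X^{\cdot,\mu})^{-1}$, and (1) holds for every $x$.

Now take *any* weights and any $u$ with $\Pi u=(x,\mu)$, allowing repeated coordinates. By (1), the vector $(X^{u_i,\mu})_{0\le i\le N}$ solves the particle system started at $u$. Uniqueness gives
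$$Z^{s,\Pi u}=\Pi Y^{s,u}.\tag{5}$$

Given $z=(x,\mu)$ and $z'=(y,\nu)$ in $S_0$, write an optimal coupling of $\mu$ and $\nu$ as $\sum_{i\ge1}w_i\delta_{(u_i,v_i)}$, and put $u_0=x$, $v_0=y$. Then
$$\Pi u=z,\qquad\Pi v=z',\qquad|u-v|_H=\rho(z,z').$$
Thus (4), (5) and Lemma 2(b) prove (2) on $S_0$.

### Step 3. Extension by continuity

By Step 2, the map $(x,\mu)\mapsto X^{x,\mu}$ is Lipschitz from $S_0$ to $L^{2p}(\Omega;C([s,T];\mathbb R^d))$ for all $p$ and $T$. It therefore extends to $S$. The resulting processes are continuous and adapted, and
$$\Big\|\sup_{[s,T]}|X^{x,\mu}|^2\Big\|_p\le C(1+|z|^2),\qquad\Big\|\sup_{[s,T]}|X^{x,\mu}-X^{y,\nu}|^2\Big\|_p\le C\rho(z,z')^2.\tag{6}$$

Take $\nu=\mu$ and $2p>d$. Kolmogorov's criterion, applied to the $C([s,T];\mathbb R^d)$-valued field $x\mapsto X^{x,\mu}$ for each integer $T>s$, gives a version jointly continuous in $(t,x)$. Using this version, define $\Lambda_t^\mu=\mu\circ(X_t^{\cdot,\mu})^{-1}$. For finitely supported $\mu$ this agrees almost surely with Step 2.

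By (6), $\int\sup_{[s,T]}|X^{x,\mu}|^2\mu(dx)<\infty$ almost surely. Dominated convergence makes $t\mapsto X_t^{\cdot,\mu}$ continuous in $L^2(\mu)$, so $\Lambda^\mu$ is a continuous adapted process in $\mathcal P_2$.

If $\pi$ is an optimal coupling of $\mu$ and $\nu$, its image under $(X_t^{\cdot,\mu},X_t^{\cdot,\nu})$ couples $\Lambda_t^\mu$ and $\Lambda_t^\nu$. Minkowski's inequality and (6) give
$$\Big\|\sup_{[s,T]}\mathbb W_2(\Lambda^\mu,\Lambda^\nu)^2\Big\|_p\le\int\Big\|\sup_{[s,T]}|X^{x,\mu}-X^{y,\nu}|^2\Big\|_p\,\pi(dx,dy)\le2C\,\mathbb W_2(\mu,\nu)^2 .$$
In the same way, $\|\sup_{[s,T]}\Lambda^\mu(|\cdot|^2)\|_p\le C(1+2\mu(|\cdot|^2))$. This proves (2) on all of $S$.

To verify (1), take $z_n\in S_0$ with $z_n\to z$. By (2), after passing to a subsequence,
$$\sup_{[s,T]}\rho(Z^{s,z_n},Z^{s,z})\to0\quad\text{almost surely and in }L^2.\tag{7}$$
The drift integrals in (1) converge almost surely, by continuity and linear growth of $b$ and dominated convergence. The stochastic integrals converge in $L^2$, since $\sigma(t,\cdot)$ is $\sqrt{K(t)}$-Lipschitz. So (1) holds for $z$.

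The integrability condition $\mathbb E\int_s^T(|b|+|\sigma|^2)(t,Z_t^{s,z})\,dt<\infty$ required in [13] follows from (2). The drift integral is jointly continuous in $(t,x)$. Hence the stochastic integral has a jointly continuous version, with which (1) holds almost surely for all $(t,x)$ at once.

### Step 4. Uniqueness

Let $(X,\Lambda)$ and $(X',\Lambda')$ be solutions with the same $(s,\mu)$. Put
$$\tau=\inf\{t\ge s:\mathbb W_2(\Lambda_t,\Lambda_t')\ge1\},\qquad h(t)=\mathbb E\,\mathbb W_2(\Lambda_{t\wedge\tau},\Lambda'_{t\wedge\tau})^2\le1 .$$
Apply Lemma 1 to $X^x-X'^x$ stopped at $\tau$, with $p=1$, $\ell=K$ and $R_t=K(t)\mathbb W_2(\Lambda_{t\wedge\tau},\Lambda'_{t\wedge\tau})^2$. For $t\le T$ this gives
$$\mathbb E|X^x_{t\wedge\tau}-X'^x_{t\wedge\tau}|^2\le C\int_s^tK(r)h(r)\,dr.\tag{8}$$
Integrating in $\mu(dx)$ yields $h(t)\le C\int_s^tKh$, so $h=0$ by Gronwall's lemma. Hence $\tau=\infty$ and $\Lambda=\Lambda'$ almost surely. By (8), $X^x$ and $X'^x$ are indistinguishable for every $x$.

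This proves well-posedness, joint continuity and (i).

## 4. The Markov property and the generator

From now on $b$ and $\sigma$ are deterministic.

### Step 5. The strong Markov property

Let $g:S\to\mathbb R$ be bounded and Lipschitz, and put $P_{r,t}g(z)=\mathbb E\,g(Z_t^{r,z})$. By (2), $P_{r,t}g$ is Lipschitz, uniformly for $r\le t\le T$. For $z\in S_0$, identity (5) and Lemma 2(c) with $G=g\circ\Pi$ give
$$\mathbb E[g(Z_t^{s,z})\mid\mathcal F_r]=P_{r,t}g(Z_r^{s,z}),\qquad s\le r\le t.\tag{9}$$
Both sides are continuous in $z$ as elements of $L^1$, so (9) holds on $S$. This is the Markov property.

The passage to stopping times is the usual one. For $r\le r'\le t$, (9) gives $P_{r,t}=P_{r,r'}P_{r',t}$. Therefore
$$|P_{r,t}g(z)-P_{r',t}g(z')|\le C\,\mathbb E\rho(Z_{r'}^{r,z},z')\to0\qquad\text{as }r'\downarrow r,\ z'\to z .$$
So, writing $Z=Z^{s,z}$, the bounded martingale $r\mapsto P_{r,t}g(Z_r)$ is right-continuous. For a finite stopping time $\tau\ge s$, optional sampling gives
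$$\mathbb E[g(Z_t)\mid\mathcal F_\tau]=P_{\tau,t}g(Z_\tau)\quad\text{on }\{\tau\le t\}.$$

Given $a\ge0$, we may replace $t$ by $\lceil n(\tau+a)\rceil/n$, which is $\mathcal F_\tau$-measurable and takes countably many values. Letting $n\to\infty$ and using continuity of paths, we obtain
$$\mathbb E[g(Z_{\tau+a})\mid\mathcal F_\tau]=P_{\tau,\tau+a}g(Z_\tau).$$
Bounded Lipschitz functions determine probability measures on $S$, so $Z$ is strong Markov.

### Step 6. The generator on $S_0$

Fix weights as in Step 1. If $g:\mathcal P_2\to\mathbb R$ is continuous and $Dg$ is jointly continuous, then
$$\nabla_{u_i}\,g(\mu_u)=w_i\,Dg(\mu_u)(u_i),\qquad 1\le i\le N.\tag{10}$$
To see this, move $u_i$ along a line with direction $e$, keeping the other atoms fixed. Wherever $u_i$ differs from the other atoms, the derivative along the line is $w_i\langle Dg(\mu_u)(u_i),e\rangle$, by the definition of $D$ with $\phi=e\mathbf 1_{\{u_i\}}$. This excludes only finitely many points of the line. Both $g(\mu_u)$ and the proposed derivative are continuous, so the mean value theorem gives the formula at those points too.

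Let $f$ be a test function and put $F=f\circ\Pi$. Write $F_i$ for the vector of partial derivatives in $u_i$, and $F_{ij}$ for the Jacobian of $F_i$ in $u_j$. Apply (10) to $f$ and to the components of $\nabla f$ and $Df(y)$. For $i,j\ge1$ we get
$$F_0=\nabla f,\qquad F_i=w_iDf(u_i),\qquad F_{00}=\nabla^2f,\qquad F_{0j}=w_jD\nabla f(u_j),$$
$$F_{ij}=w_iw_jD^2f(u_i,u_j)+\delta_{ij}w_i\nabla_yDf(u_i).$$
All of these are continuous. By Schwarz's theorem, in the form that assumes continuity of just one mixed partial derivative, $F_{j0}$ exists and equals $F_{0j}^*$. Thus $F\in C^2(H)$, and substitution gives the exact identity
$$\sum_{i=0}^N\langle b_{u_i},F_i\rangle+\frac12\sum_{i,j=0}^N\langle\sigma_{u_i}\sigma_{u_j}^*,F_{ij}\rangle=\tilde{\mathcal A}_tf(\Pi u).$$

The left side is the generator of the particle system applied to $F$. By (5) and the ordinary Itô formula, $M^{\Pi u}$ is the stochastic integral in the expansion of $F(Y^{s,u})$. It is a martingale, since $F$ has bounded gradient and $\mathbb E\int_s^T|\Sigma(t,Y_t^{s,u})|^2dt<\infty$.

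### Step 7. The generator on $S$

The formulas for the $F_i$ give $|F(u)-F(0)|\le C\sum_{i\ge0}w_i|u_i|\le\sqrt2\,C|u|_H$, with $C$ independent of the weights. Since $F(0)=f(0,\delta_0)$, density of $S_0$ gives the first of the following bounds. The second follows from (A):
$$|f(z)|\le C(1+|z|),\qquad|\tilde{\mathcal A}_tf(z)|\le C(1+K(t))(1+|z|^2).\tag{11}$$

For each $t$, the function $\tilde{\mathcal A}_tf$ is continuous on $S$. Indeed, suppose $(x_n,\mu_n)\to(x,\mu)$. Realise $\mu_n\to\mu$ by random variables $\xi_n\to\xi$, almost surely and in $L^2$, and take an independent copy $(\xi_n')$. The integrands defining $\tilde{\mathcal A}_tf(x_n,\mu_n)$, evaluated at $(\xi_n,\xi_n')$, converge almost surely. They are bounded by the uniformly integrable sequence $C(1+|\xi_n|^2+|\xi_n'|^2)$, so their expectations converge.

Now take $z_n\in S_0$ as in (7). By continuity, (11) and dominated convergence in time, $M_t^{z_n}\to M_t^z$ almost surely for each $t\le T$. By (11) and (2) with $p=2$, the sequence is bounded in $L^2$, so it converges in $L^1$. An $L^1$ limit of martingales is a martingale. This proves (ii).

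Finally, take $f$ and $g$ independent of $x$. Then $\tilde{\mathcal A}_tf=\mathcal A_tf$, and $P_{r,t}g$ is independent of $x$ because $\Lambda^\mu$ is. This proves (iii) and completes the proof of the theorem. ∎

## Appendix. Proofs of the classical facts

**Proof of Lemma 1.** We may assume that the right side is finite. Put
$$V_t=\sup_{[s,t]}|U|^2,\qquad A_t=|U_s|^2+\int_s^t(\ell V+R)\,dr .$$
By stopping when $|U|\ge n$ and later letting $n\to\infty$, we may assume that $V_T\in L^p$.

Itô's formula gives $|U_t|^2\le A_t+J_t$, where $J=2\int\langle U,\gamma\,dW\rangle$ satisfies $\langle J\rangle_t\le4V_tA_t$. The scalar BDG inequality gives
$$\|V_t\|_p\le\|A_t\|_p+2c_p\big\|\sqrt{V_tA_t}\big\|_p\le\tfrac12\|V_t\|_p+(1+2c_p^2)\|A_t\|_p .$$
By Minkowski's inequality,
$$\|A_t\|_p\le\Big\||U_s|^2+\int_s^TR\Big\|_p+\int_s^t\ell(r)\|V_r\|_p\,dr.$$
Gronwall's lemma finishes the proof. ∎

**Proof of Lemma 2.** *Part (b) and uniqueness.* Apply Lemma 1 to a solution, with $\ell=1+L$ and $R=L$. Then apply it to the difference of two solutions, with $\ell=L$ and $R=0$.

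*Existence.* Following Krylov [10], use the Euler scheme
$$dY^n_t=B(t,\bar Y_t^n)\,dt+\Sigma(t,\bar Y_t^n)\,dW_t,\qquad Y_s^n=u,\qquad\bar Y_t^n=Y^n_{s+\lfloor n(t-s)\rfloor/n}.$$
Linear growth, Doob's inequality and Gronwall's lemma bound $\mathbb E\sup_{[s,T]}|Y^n|^2$ uniformly in $n$. Consequently
$$\mathbb E|Y_t^n-\bar Y_t^n|^2\le C\int_{s\vee(t-1/n)}^tL\to0,\qquad\text{uniformly in }t\le T.$$

Let $U=Y^n-Y^k$ have coefficients $\beta,\gamma$, and put $\eta=U-(\bar Y^n-\bar Y^k)$. By (3),
$$2\langle U,\beta\rangle^++|\gamma|^2\le L|U-\eta|^2+2|\eta||\beta|\le2L|U|^2+R,\qquad R=2L|\eta|^2+2|\eta||\beta| .$$
Since $\sup_t\mathbb E|\eta_t|^2\to0$ and $\mathbb E|\beta_t|^2\le CL(t)$, we have $\mathbb E\int_s^TR\to0$ as $n,k\to\infty$. By Lemma 1, $Y^n$ converges in $L^2(\Omega;C([s,T];H))$ to some $Y$.

Then $\sup_t\mathbb E|\bar Y_t^n-Y_t|^2\to0$, and along a subsequence $\bar Y^n\to Y$ uniformly, almost surely. The drift integrals converge by dominated convergence, and the stochastic integrals converge by the Lipschitz bound on $\Sigma$. So $Y$ is a solution.

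*Part (c).* The Euler construction shows that $Y^{r,v}$ is a function of the increments of $W$ after time $r$. It is therefore independent of $\mathcal F_r$. Applying Lemma 1 on $[r,t]$ to $\mathbf 1_A(Y^{s,u}-Y^{r,v})$, for every $A\in\mathcal F_r$, gives
$$\mathbb E\big[|Y_t^{s,u}-Y_t^{r,v}|^2\mid\mathcal F_r\big]\le C|Y_r^{s,u}-v|^2 .$$
Hence
$$\big|\mathbb E[G(Y_t^{s,u})\mid\mathcal F_r]-\Gamma(v)\big|\le C|Y_r^{s,u}-v|$$
almost surely, simultaneously for all $v$ in a countable dense subset of $H$. Let $v\to Y_r^{s,u}(\omega)$ and use the continuity of $\Gamma$, which follows from (b). ∎

## References

1. R. Carmona and F. Delarue, *Probabilistic Theory of Mean Field Games with Applications I, II*, Springer, 2018.
2. J.-F. Chassagneux, D. Crisan and F. Delarue, *A probabilistic approach to classical solutions of the master equation for large population equilibria*, Mem. Amer. Math. Soc. 280 (2022).
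3. R. L. Dobrushin, Vlasov equations, *Funct. Anal. Appl.* 13 (1979), 115–123.
4. A. A. Dorogovtsev, Stochastic flows with interaction and measure-valued processes, *Int. J. Math. Math. Sci.* 2003, no. 63, 3963–3977.
5. A. A. Dorogovtsev, *Measure-valued Processes and Stochastic Flows*, De Gruyter, 2024.
6. J. Đorđević and A. Dorogovtsev, Backward stochastic differential equations with interaction, arXiv:2212.13446.
7. A. Fadle, M. Talbi and N. Touzi, Itô and Itô–Wentzell chain rule for flows of conditional laws of continuous semimartingales: an easy approach, arXiv:2404.11010.
8. B. Gess, R. S. Gvalani and V. Konarovskyi, Conservative SPDEs as fluctuating mean field limits of stochastic gradient descent, arXiv:2207.05705.
9. P. Kotelenez, A class of quasilinear stochastic partial differential equations of McKean–Vlasov type with mass conservation, *Probab. Theory Related Fields* 102 (1995), 159–188.
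10. N. V. Krylov, A simple proof of the existence of a solution of Itô's equation with monotone coefficients, *Theory Probab. Appl.* 35 (1990), 583–587.
11. C. Kumar, Neelima, C. Reisinger and W. Stockinger, Well-posedness and tamed schemes for McKean–Vlasov equations with common noise, arXiv:2006.00463.
12. C. Prévôt and M. Röckner, *A Concise Course on Stochastic Partial Differential Equations*, Lecture Notes in Math. 1905, Springer, 2007.
13. F.-Y. Wang, Image-dependent conditional McKean–Vlasov SDEs for measure-valued diffusion processes, *J. Evol. Equ.* 21 (2021), 2009–2045. References to its text are to arXiv:1903.02148.
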